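# Products and unions in selection principles: three problems of the semifilter approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle three problems arising from Zdomskyy's semifilter approach to selection principles.

- The axiom $\mathfrak u<\mathfrak g$ does not imply that products of Menger sets of reals are Menger.
- The additivity numbers of the Menger and Rothberger properties can equal an arbitrarily large continuum while $\mathfrak b=\mathfrak g=\mathrm{non}(\mathcal M)=\aleph_1$.
- Under CH, $\mathrm{Split}(\Lambda,\Lambda)$ is not preserved by unions of two sets of reals. Its Borel version is preserved by finite unions in ZFC.

## 1. Introduction

A *set of reals* is a subspace of the Cantor space. It is *Menger* if for every sequence $(\mathcal U_n)$ of open covers there are finite $\mathcal F_n\subseteq\mathcal U_n$ such that $\bigcup_n\mathcal F_n$ is a cover. It is *Rothberger* if the $\mathcal F_n$ can be taken to be singletons.

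A cover is *large* if every point lies in infinitely many of its members. The property $\mathrm{Split}(\Lambda,\Lambda)$ says that every large open cover contains two disjoint large subcovers, and $\mathrm{Split}(\mathcal B_\Lambda,\mathcal B_\Lambda)$ says the same for countable Borel covers. We write $\mathrm{add}(\mathsf P)$ for the least number of sets of reals with property $\mathsf P$ whose union lacks $\mathsf P$. Cardinal characteristics are as in [B2].

Zdomskyy [Z1] proved that $\mathfrak g\le\mathrm{add}(\mathrm{Menger})$. He also proved that under $\mathfrak u<\mathfrak g$ the Menger property coincides with the Scheepers property, and $\mathrm{Split}(\Lambda,\Lambda)$ coincides with the Hurewicz property. Each of these results led to a problem that, to our knowledge, has remained open.

**Products.** The Menger property of sets of reals is preserved by finite products in the Miller model, where $\mathfrak u<\mathfrak g$ [Z2]. It is not preserved if $\mathfrak d\le\mathfrak r$ or $\mathrm{add}(\mathrm{Menger})<\mathfrak d$ [STZ], but both hypotheses fail under $\mathfrak u<\mathfrak g$. See [KSZ] for a recent account. Whether $\mathfrak u<\mathfrak g$ implies productivity is asked in [Z2, Question 1.2] and [STZ, Problem 4.3].

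**Theorem A.** *It is consistent with ZFC that $\mathfrak u<\mathfrak g$ and there are Menger sets of reals $X,Y$ such that neither $X\cap Y$ nor $X\times Y$ is Menger.*

Hence the equivalence of the Menger and Scheepers properties does not imply productivity either. This answers [STZ, Problem 4.2].

**Additivity numbers.** The known bounds are $\max\{\mathfrak b,\mathfrak g\}\le\mathrm{add}(\mathrm{Menger})\le\mathrm{cf}(\mathfrak d)$ and Carlson's $\mathrm{add}(\mathcal N)\le\mathrm{add}(\mathrm{Rothberger})$. Tsaban [T2, §2] asks whether the first inequality can be strict. Analogous separations are known for families that are not finitely dominating [MST] and for cofinalities of ultrapowers [MS]. These do not cover Menger sets, which may be finitely dominating.

**Theorem B.** *Assume GCH, and let $\lambda\ge\aleph_2$ be regular with $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$. In a cofinality-preserving extension there is a Luzin set, and*
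$$\mathfrak b=\mathfrak g=\mathrm{non}(\mathcal M)=\aleph_1<\mathrm{add}(\mathrm{Menger})=\mathrm{add}(\mathrm{Rothberger})=\mathfrak c=\lambda .$$

**Splittability.** Problem 1 of [Z1], due to Tsaban, asks whether $\mathrm{Split}(\Lambda,\Lambda)$ is preserved by unions. It is repeated, together with its Borel version, in [T2, §2.2]. The best previous result is the consistent positive answer in [Z1].

**Theorem C.**

1. *If $\mathfrak d=\mathfrak r=\mathfrak c$, for example under CH or MA, then there are two sets of reals satisfying $\mathrm{Split}(\Lambda,\Lambda)$ whose union does not. Thus additivity of this property is independent of ZFC.*
2. *In ZFC, $\mathrm{Split}(\mathcal B_\Lambda,\mathcal B_\Lambda)$ is preserved by finite unions.*

The three proofs are independent. We use the following standard facts.

- A set of reals is Menger if and only if none of its continuous images in $\omega^\omega$ is dominating.
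- The Menger property is preserved by closed subsets, continuous images, countable unions and products with compact spaces. A union of fewer than $\mathfrak d$ compact sets of reals is Menger.
- The Rothberger property is preserved by countable unions, and holds for sets of reals of size less than $\mathrm{cov}(\mathcal M)$.

## 2. Proof of Theorem A

### 2.1. Reduction to a chain of Menger sets

Let $\Omega=\prod_n\{0,\dots,n\}$.

**Lemma 1.** *Suppose $\mathfrak d=\mathfrak c=\aleph_2$ and $(K_\alpha)_{\alpha<\omega_2}$ is a decreasing sequence of nonempty Menger subsets of $\Omega$ with empty intersection. Then there are Menger sets $X,Y\subseteq\Omega\times\mathcal P(\omega)$ such that $X\cap Y$ and $X\times Y$ are not Menger.*

*Proof.* Put $\tilde K_\alpha=K_\alpha\times\mathcal P(\omega)$. Let $(F_\alpha)_{\alpha<\omega_2}$ list the closed sets that meet every $\tilde K_\beta$, and let $(a_\alpha)_{\alpha<\omega_2}$ list $[\omega]^\omega$.

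Every subset of $\Omega$ of size at most $\aleph_1$ misses some $K_\beta$. So the projection of $F_\alpha$ to $\Omega$ meets $K_\alpha$ in $\aleph_2$ points. We can therefore choose recursively $p_\alpha,q_\alpha\in F_\alpha\cap\tilde K_\alpha$ and $x_\alpha\in K_\alpha$ so that all the points $p_\alpha,q_\alpha,(x_\alpha,a_\alpha)$ have distinct first coordinates. Let
$$X=\{p_\alpha,(x_\alpha,a_\alpha):\alpha<\omega_2\},\qquad Y=\{q_\alpha,(x_\alpha,a_\alpha):\alpha<\omega_2\}.$$
The set $X\cap Y$ projects onto $[\omega]^\omega$, so it is not Menger. It is homeomorphic to a closed subset of $X\times Y$.

Let $\mathcal U_n$ $(n\in\omega)$ be covers of $X$ by open subsets of $\Omega\times\mathcal P(\omega)$. The complement of $\bigcup\mathcal U_n$ misses $X$, so it is not any $F_\alpha$. Hence there is $\beta$ such that every $\mathcal U_n$ covers $\tilde K_\beta\cup X$. This set is Menger, since $|X\setminus\tilde K_\beta|\le\aleph_1$. Thus $X$ is Menger, and likewise $Y$. ∎

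We will obtain the chain from a decreasing sequence of internal sets in the ultrapower by a P-point. The difficulty is to continue it at stages of cofinality $\omega_1$ while keeping $\mathfrak u$ small and making $\mathfrak g$ large.

### 2.2. Forcing background

Start with $V\models\mathrm{GCH}$ and a P-point $U$. A forcing *preserves $U$* if $U$ generates an ultrafilter in the extension. For proper forcing that ultrafilter is again a P-point, and we still call it $U$. All models in this section preserve $U$ in this way. "For most $n$" means "for all $n$ in some member of $U$".

We use these published results.

**(F1)** Miller forcing, on trees of increasing sequences, is proper and preserves P-points. The range of its generic real is almost contained in a member of each groupwise dense family of the ground model [M, B1].

**(F2)** A countable support iteration of proper forcings preserving a P-point preserves it [BS].

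**(F3)** Over GCH, a countable support iteration of length $\omega_2$ of proper forcings of size at most $\aleph_1$ is proper and $\aleph_2$-cc, and forces $\mathfrak c\le\aleph_2$. Its intermediate models $V_\alpha$, $\alpha<\omega_2$, satisfy CH. If $\mathrm{cf}\,\alpha>\omega$, every real of $V_\alpha$ lies in an earlier model. Given $\aleph_1$ groupwise dense families in the final model, there is $\alpha$ of cofinality $\omega_1$ such that their intersections with $V_\alpha$ belong to $V_\alpha$ and are groupwise dense there [A, BS, B1].

### 2.3. Thin sets and slaloms

For an infinite $m\subseteq\omega$, put
$$\rho(n)=\max\bigl(\{0\}\cup(m\cap[0,n])\bigr),\qquad \rho^+(n)=\min(m\setminus[0,n]).$$
Call $m$ *thin over* a model $W$ if for every $h\in\omega^\omega\cap W$,
$$h(\rho(n))<n\quad\text{and}\quad h(n)<\rho^+(n)\qquad\text{for most }n. \tag{1}$$

The range of a Miller real over $W$ is thin over $W$. To see this, assume that $h$ is strictly increasing, and let
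$$N_h(m)=\{n:\exists x\in m\ (n\le h(x)\text{ and }x\le h(n))\}.$$
If $N_h(m)\notin U$, then (1) holds. Every interval partition has two infinite subfamilies whose unions have disjoint sets $N_h$. So $\{m:N_h(m)\notin U\}$ is groupwise dense, and (F1) applies.

Call $\pi\in\omega^\omega$ *nonstandard* if, for every $k$, we have $\pi(n)>k$ for most $n$.

**Lemma 2.** *Let $m$ be thin over $W$.*

(a) *If $(A_j)_{j\in\omega}\in W$ and $A_j\in U$ for all but finitely many $j$, then $n\in A_{\rho(n)}$ for most $n$.*

(b) *If $\pi\in W$ is nonstandard, there is $\theta$ such that $\rho(n)=\theta(\pi(n))$ for most $n$.*

*Proof.* (a) In $W$, choose $A\in U$ and $h$ with $A\setminus h(j)\subseteq A_j$ for all large $j$. Apply the first inequality of (1), noting that $\rho(n)\to\infty$.

(b) In $W$, choose $A\in U$ on which $\pi$ is finite-to-one. For $n\in A$, let $h(n)$ be the largest $n'\in A$ with $\pi(n')=\pi(n)$. On the set $\{n\in A:h(n)<\rho^+(n)\}\in U$, the function $\rho$ is constant on each fibre of $\pi$. ∎

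A *slalom* is a sequence $C$ with $C(n)\subseteq\{0,\dots,n\}$. It is *wide* if $n\mapsto|C(n)|$ is nonstandard, and has *width $k$* if $|C(n)|=k$ for most $n$.

For $c=\{c_0<\dots<c_{l-1}\}$ and $u\subseteq\omega$, write $c[u]=\{c_j:j\in u,\ j<l\}$. In particular $c[k]$ consists of the first $k$ elements of $c$. Let $C[u]$ be the slalom $n\mapsto C(n)[u]$. Define
$$D\le C\iff\text{there is }P:\omega\to[\omega]^{<\omega}\text{ with }D(n)=C(n)\bigl[P(|C(n)|)\bigr]\text{ for most }n.$$
Thus $D(n)\subseteq C(n)$ for most $n$, and the positions that $D(n)$ occupies depend only on $|C(n)|$. Since $|D(n)|$ then also depends only on $|C(n)|$, this relation is transitive.

**Lemma 3.** *Let $m$ be thin over $W$, and let $(D_j)_{j\in\omega}\in W$, where $D_j$ has width $j$. Put $D(n)=D_{\rho(n)}(n)$. Then $|D(n)|=\rho(n)$ for most $n$, so $D$ is wide. Moreover, $D\le C$ for every wide $C\in W$ such that, in $W$, $D_j\le C$ for all large $j$.*

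*Proof.* The first assertion follows from Lemma 2(a). Choose in $W$ witnesses $P_j$ to $D_j\le C$. By Lemma 2(a), $D(n)=C(n)[P_{\rho(n)}(|C(n)|)]$ for most $n$. By Lemma 2(b), $\rho(n)$ is a function of $|C(n)|$ on a member of $U$. ∎

### 2.4. The iteration

A *tree* will mean a nonempty tree of finite initial segments of slaloms, without terminal nodes. We write $[T]$ for its set of branches and $T_t$ for the subtree of nodes comparable with $t$.

A slalom $y$ *follows $D$ on $A$* if $D(n)$ is an initial segment of $y(n)$ for every $n\in A$. It *follows $D$* if it does so on some $A\in U$.

A tree $T$ is *$C$-rich* if for every $t\in T$ and every $D\le C$ of finite width, some branch of $T$ through $t$ follows $D$. The full tree is $C$-rich. If $T$ is $C$-rich, then so is each $T_t$, and $T$ is $C'$-rich for all $C'\le C$.

A *task* is a countable set $\mathcal S$ of trees together with maps $a_S:S\to2^{<\omega}$ $(S\in\mathcal S)$ such that $|a_S(t)|=|t|$. Given a task and a wide slalom $C$ in a model $W$, make the following choices **in $W$**. For each $S\in\mathcal S$ and finite $u\subseteq\omega$ such that some branch of $S$ follows $C[u]$, choose:

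- such a branch $y_{S,u}$;
- a point $a_{S,u}\in2^\omega$, each initial segment of which is extended by $a_S(y_{S,u}\restriction l)$ for infinitely many $l$ (by compactness);
- a colour $c_S(u)\in2$ and a set $A_{S,u}\in U$ such that $y_{S,u}$ follows $C[u]$ on $A_{S,u}$, and all $n\in A_{S,u}$ satisfy $|C(n)[u]|=|u|$ and $a_{S,u}(n)=c_S(u)$.

If there is no such branch, put $c_S(u)=0$. By Ramsey's theorem and diagonalization, choose $Z=\{z_0<z_1<\cdots\}$ such that for all $S,k$, the colouring $c_S$ is constant on $[Z\setminus r]^k$ for some $r$.

Given $m$ thin over $W$, the *response* to $C$ and the task is the slalom
$$C'(n)=C(n)\bigl[\{z_j:\rho(n)\le j<2\rho(n)\}\bigr].$$
By Lemma 3, $C'\le C$ and $|C'(n)|=\rho(n)$ for most $n$. Furthermore,
$$\text{if }x\in\Omega\cap W,\text{ then }x(n)\notin C'(n)\text{ for most }n. \tag{2}$$
Indeed, there is at most one $i$ such that $x(n)\in C(n)[\{z_i\}]$ for most $n$. So $\{n:x(n)\notin C(n)[\{z_j,\dots,z_{2j-1}\}]\}\in U$ for all large $j$, and Lemma 2(a) applies.

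We define a countable support iteration of length $\omega_2$, together with a $\le$-decreasing sequence of wide slaloms $C_\alpha\in V_{\alpha+1}$. Each stage ends by adding a Miller real, which supplies the thin set for that stage.

1. At stage $0$, use Miller forcing and put $C_0(n)=\{0,\dots,n\}$.
2. At stage $\alpha=\beta+1$, use Miller forcing. Let $C_\alpha$ be the response to $C_\beta$ and a task supplied by bookkeeping, with $W=V_\alpha$.
3. If $\mathrm{cf}\,\alpha=\omega$, use Miller forcing. Choose $\beta_j\nearrow\alpha$, and obtain $C_\alpha$ from Lemma 3 with $D_j=C_{\beta_j}[j]$.
4. If $\mathrm{cf}\,\alpha=\omega_1$, first force with the poset, defined in $V_\alpha$,
$$\mathbb R_\alpha=\{T:T\text{ is }C_\beta\text{-rich for some }\beta<\alpha\},$$
ordered by inclusion. It adds a generic branch $G$. Then use Miller forcing, and obtain $C_\alpha$ from Lemma 3 with $W=V_\alpha[G]$ and $D_j=G[j]$.

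By CH in the intermediate models, the bookkeeping can ensure that, for every $\beta$, each task in $V_\beta$ is used at cofinally many successor stages below $\beta+\omega_1$. Consequently, if $\mathrm{cf}\,\alpha=\omega_1$, each task in $V_\alpha$ is used cofinally often below $\alpha$.

The next proposition, applied inductively with (F1)–(F3), justifies step 4. Note that $|\mathbb R_\alpha|\le\aleph_1$.

### 2.5. The fusion argument

**Proposition 4.** *Let $\mathrm{cf}\,\alpha=\omega_1$. In $V_\alpha$, the forcing $\mathbb R_\alpha$ is proper and $\omega^\omega$-bounding, and preserves $U$. For all $k\in\omega$ and $\beta_0<\alpha$, it forces that $G[k]$ has width $k$ and $G[k]\le C_{\beta_0}$.*

*Proof.* Work in $V_\alpha$. Fix $\beta_0<\alpha$, a condition $T_0$, and a name $\dot a$ for an element of $2^\omega$. Let $N$ be a countable elementary submodel of a large $H(\chi)$ containing $\mathbb R_\alpha,T_0,\dot a$. Let $\mathcal S=\mathbb R_\alpha\cap N$, and let $E_0,E_1,\dots$ list the open dense subsets of $\mathbb R_\alpha$ in $N$.

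For $S\in\mathcal S$ and $t\in S$, choose a condition $S^t\subseteq S_t$ in $\mathcal S\cap E_0\cap\dots\cap E_{|t|}$ that decides $\dot a\restriction|t|$. Call the decided value $a_S(t)$.

The task $(\mathcal S,(a_S))$ and the map $(S,t)\mapsto S^t$ are coded by a real. So there is $\beta\in(\beta_0,\alpha)$ such that:

- these objects belong to $W=V_{\beta+1}$;
- every $S\in\mathcal S$ is $C$-rich, where $C=C_\beta$;
- $C'=C_{\beta+1}$ is the response to $C$ and this task.

We use the notation from the definition of that response. By richness, each $S\in\mathcal S$ has a branch following $C[u]$, for every finite $u$. It has one in $W$, because $U$ has a base in $V$ and the branches following $C[u]$ on a fixed member of that base form a closed set coded in $W$. Thus all $y_{S,u}$ and $A_{S,u}$ are defined.

**Step 1: choosing a colour.** There are $S^*\in\mathcal S$ with $S^*\subseteq T_0$ and $\varepsilon\in2$ such that:

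> For every $S\subseteq S^*$ in $\mathcal S$ and every $i$, there are $S'\subseteq S$ in $\mathcal S$, $k'\ge i$ and $r$ such that $c_{S'}$ has constant value $\varepsilon$ on $[Z\setminus r]^{k'}$.

Indeed, if the pair $(T_0,0)$ fails, as witnessed by $S$ and $i$, then the pair $(S,1)$ works. Fix in $W$ a choice of $(S',k',r)$ for each $(S,i)$.

**Step 2: one move.** Call $u$ *admissible for $(S,i)$* if $u\subseteq Z\setminus r$ and $|u|\le i$. For such $u$, fix an end-extension $u'\in[Z\setminus r]^{k'}$ of $u$, and put $y=y_{S',u'}$. Given $l$, choose $l'>l$ such that $a_{S'}(y\restriction l')$ agrees with $a_{S',u'}$ on $[0,l]$. Define
$$S(i,u,l)=(S')^{\,y\restriction l'}.$$
All these choices are made in $W$.

The condition $S(i,u,l)$ is contained in $S$, belongs to $\mathcal S\cap E_0\cap\dots\cap E_l$, and has a unique node of length $l+1$. For every $n\le l$ in $A_{S',u'}$,
$$S(i,u,l)\Vdash\dot a(n)=\varepsilon,\ \text{ and the }n\text{th entry of each of its branches begins with }C(n)[u']. \tag{3}$$

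Still in $W$, choose $A\in U$ almost contained in every $A_{S,u}$. Write $\{S\in\mathcal S:S\subseteq S^*\}$ as an increasing union of finite sets $\mathcal S_j$, with $\mathcal S_0=\{S^*\}$. Choose an increasing $h\in W$, with $h(j)>j$, such that for all $S\in\mathcal S_j$ and $i,l\le j$:

- (i) the number $r$ chosen for $(S,i)$ is at most $h(j)$;
- (ii) $A\setminus h(j)\subseteq A_{S',u'}$ for every admissible $u\subseteq\{z_0,\dots,z_{2j}\}$;
- (iii) $S(i,u,l)\in\mathcal S_{h(j)}$ for every such $u$.

For each $j$ these are finitely many requirements.

**Step 3: fusion.** By thinness, the set
$$B=\{n\in A:\ h(0)<\rho(n),\ \ h(\rho(n))<n,\ \ h(h(n))<\rho^+(n),\ \ |C'(n)|=\rho(n)\}$$
belongs to $U$. Let $B_0<B_1<\cdots$ be the nonempty fibres of $\rho\restriction B$. Let $\rho_i$ be the value of $\rho$ on $B_i$, and put
$$l_i=\max B_i,\qquad Z_i=\{z_j:\rho_i\le j<2\rho_i\},\qquad j_0=0,\qquad j_{i+1}=h(l_i).$$
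The definition of $B$ gives $i\le j_i<h(j_i)<\rho_i\le l_i$. Define
$$\mathcal T_0=\{S^*\},\qquad \mathcal T_{i+1}=\{S(i,u,l_i):S\in\mathcal T_i,\ u\subseteq Z_i,\ |u|\le i\}.$$

We check inductively that this is well defined and that $\mathcal T_i\subseteq\mathcal S_{j_i}$. By (i) with $j=j_i$, we have $r<\rho_i\le\min Z_i$, so every listed $u$ is admissible. By (iii) with $j=l_i$, we get $\mathcal T_{i+1}\subseteq\mathcal S_{j_{i+1}}$. Also, (ii) with $j=\rho_i$ gives $B_i\subseteq A_{S',u'}$. Hence (3) holds for $S(i,u,l_i)$ at **every** $n\in B_i$.

Let $T\subseteq T_0$ be the tree with
$$[T]=\bigcap_i\bigcup_{S\in\mathcal T_i}[S].$$
Every sequence of choices $u_i\subseteq Z_i$ with $|u_i|\le i$ determines a decreasing sequence of conditions, and so a branch of $T$. By König's lemma, every branch of $T$ arises in this way.

We claim that $T$ is $C'$-rich, and hence is a condition. Let $t\in T$, and let $D\le C'$ have width $k$. Since $|C'(n)|$ is constant on each $B_i$, there are $B'\in U$ and sets $v_i\subseteq Z_i$ such that $D(n)=C(n)[v_i]$ and $|v_i|=k$ whenever $n\in B_i\cap B'$.

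Take a sequence of choices producing a branch through $t$. Keep enough initial choices to fix $t$ and to reach $i\ge k$. Afterwards choose $v_i$ if $B_i\cap B'\neq\emptyset$, and $\emptyset$ otherwise. By (3), the resulting branch follows $D$ on a cofinite subset of $B\cap B'$. This proves the claim.

**Step 4: conclusions.** Each $\mathcal T_i$ is predense below $T$. Indeed, if $T'\subseteq T$ is a condition, then one of the finitely many closed sets $[S]$, $S\in\mathcal T_i$, has nonempty relative interior in $[T']$. So $T'_t\subseteq S$ for some $t\in T'$.

Thus each $E_j\cap N$ has a finite subset that is predense below $T$. This proves properness and $\omega^\omega$-boundedness. By (3), $T$ forces that $\dot a$ is constant on $B$, so $U$ is preserved.

Finally, fix $k$. By (3), $T$ forces that for each $i\ge k$ there is a $k$-element set $w_i$ such that, for all $n\in B_i$, the set $G(n)[k]$ equals $C(n)[w_i]$ and has $k$ elements. By Lemma 2(b), $\rho(n)$, and hence the index $i$, is a function of $|C(n)|$ on a member of $U$. So $T$ forces that $G[k]$ has width $k$ and $G[k]\le C\le C_{\beta_0}$. As $T_0$ was arbitrary, the proposition follows. ∎

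### 2.6. The final model

Since $U$ is preserved, $\mathfrak u=\aleph_1$.

Given $\aleph_1$ groupwise dense families, choose $\alpha$ as in (F3). Since $\mathbb R_\alpha$ is $\omega^\omega$-bounding, for every interval partition in $V_\alpha[G]$ there is a partition in $V_\alpha$ each of whose intervals contains an interval of the former. So the downward closures of the reflected families are groupwise dense in $V_\alpha[G]$. By (F1), the Miller real of stage $\alpha$ gives a member of all the original families. Hence $\mathfrak g=\mathfrak d=\mathfrak c=\aleph_2$.

Put
$$K_\alpha=\{x\in\Omega:x(n)\in C_\alpha(n)\text{ for most }n\}.$$
These sets are nonempty and decreasing. Each is a union of $\aleph_1$ compact sets, one for each member of a base of $U$, and so is Menger. Their intersection is empty by (2). Lemma 1 now proves Theorem A. ∎

## 3. Proof of Theorem B

We choose a ccc forcing generically, by $<\lambda$-closed approximations, a method going back to Shelah. The use of towers whose later members stay generic over earlier stages is in the spirit of [BD].

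### 3.1. Preserving a Luzin set

By CH, fix a Luzin set $L\subseteq\mathcal P(\omega)$ of size $\aleph_1$. Call a poset *good* if it is ccc and forces that $L$ remains Luzin. A *chain* is a sequence of posets, each a complete suborder of the later ones, with unions taken at limit indices.

**Lemma 5.** (a) *If $P$ is good and forces that $\dot Q$ has a countable dense subset, then $P*\dot Q$ is good.* (b) *The union of a chain of good posets is good.*

*Proof.* Let $\dot F$ name a closed nowhere dense set.

(a) Work in the $P$-extension. For each $q$ in the countable dense set, $\{x\in L:q\Vdash x\in\dot F\}$ is nowhere dense, hence countable.

(b) The union is ccc by the Solovay–Tennenbaum theorem on direct limits. If the length has uncountable cofinality, $\dot F$ is a name for an earlier poset, and we are done.

Otherwise write the union as $\bigcup_nP_n$. Suppose uncountably many $x\in L$ have a condition $p_x\Vdash x\in\dot F$. Uncountably many of these conditions lie in one $P_n$. By ccc, some $P_n$-generic filter contains $p_x$ for uncountably many $x$. These $x$ form a set in the $P_n$-extension. That set is nowhere dense, since it is contained in $\dot F$ in a further extension. This contradicts the goodness of $P_n$. ∎

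### 3.2. Towers of partial functions

Regard $p\in\omega^\omega$ as a partial function, with $0$ meaning "undefined". Write $q\sqsupseteq p$ if $q(n)=p(n)$ for all but finitely many $n$ with $p(n)\ne0$. For $s\in\omega^{<\omega}$, let $s*p$ be $p$ with its first $|s|$ values replaced by $s$. Let $[p]=\{s*p:s\in\omega^{<\omega}\}$.

For $p$ in a model $W$, call $q$ *$W$-close to $p$* if $q\sqsupseteq p$ and every open set coded in $W$ that contains $[p]$ also contains $[q]$. In that case, if $p$ has infinitely many zeros, so does $q$.

For a family $H$ of functions $\omega^{<\omega}\to\omega$, consider the condition
$$q\sqsupseteq p,\text{ and for each }h\in H,\ q\text{ agrees with }p\text{ on }[n,h(q\restriction n))\text{ for infinitely many }n. \tag{4}$$
If (4) holds with $H$ the set of all such functions in $W$, then $q$ is $W$-close to $p$. Indeed, given $s$ and an open $O\supseteq[p]$ coded in $W$, choose $h\in W$ so that the first $h(\sigma)$ values of $s*(\sigma*p)$ guarantee membership in $O$. Then (4) gives $s*q\in O$.

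A *tower* consists of posets $P_\xi$, each a complete suborder of the later ones, and $P_\xi$-names for reals $p_\xi$. Writing $W_\xi$ for the $P_\xi$-extension, we require:

- $P_0$ is good and $p_0$ is identically zero.
- $P_{\xi+1}$ is good and forces that $p_{\xi+1}$ is $W_\xi$-close to $p_\xi$.
- For limit $\zeta$, we have $P_\zeta=P_\zeta^-*\dot Q_\zeta$, where $P_\zeta^-=\bigcup_{\xi<\zeta}P_\xi$, and $p_\zeta$ is the generic real for the forcing $Q_\zeta$ defined next.

The conditions of $Q_\zeta$ are pairs $(n,p)$ with $n\in\omega$ and $p\in\bigcup_{\xi<\zeta}[p_\xi]$. Put
$$B(n,p)=\{f\in\omega^\omega:f\restriction n=p\restriction n,\text{ and }f(i)=p(i)\text{ whenever }p(i)\neq0\}.$$
Let $(n',p')\le(n,p)$ if $n'\ge n$ and $p'\in B(n,p)$. The generic real is the union of the sequences $p\restriction n$ over the generic filter. It belongs to $B(n,p)$ for each $(n,p)$ in that filter.

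**Lemma 6.** *In a tower, $p_\eta$ is $W_\xi$-close to $p_\xi$ whenever $\xi<\eta$, and all $P_\zeta^-$ and $P_\zeta$ are good.*

*Proof.* We prove closeness by induction. Successor steps follow directly from the definition. Let $\zeta$ be a limit and $\xi<\zeta$. The conditions $(n,p)$ with $p\in[p_\eta]$ for some $\eta>\xi$ are dense in $Q_\zeta$, so $p_\zeta\sqsupseteq p_\xi$. Take such a condition, a finite sequence $s$, and an open $O\supseteq[p_\xi]$ coded in $W_\xi$. By induction $s*p\in O$, so increasing $n$ forces $s*p_\zeta\in O$.

For goodness, we need the following.

*Claim.* Let $\xi<\zeta$ be limits. The inclusion $Q_\xi\subseteq Q_\zeta$ preserves incompatibility, and every dense $E\subseteq Q_\xi$ in the $P_\xi^-$-extension is predense in $Q_\zeta$.

Suppose $(n,p)\in Q_\zeta$ extends two conditions of $Q_\xi$. Then so does $(n,(p\restriction l)*p_\eta)$, for sufficiently large $\eta<\xi$ and then sufficiently large $l$. This proves the first assertion.

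Next, every element of $[p_\xi]$ lies in $B(e)$ for some $e\in E$. This is a density argument in $Q_\xi$. Given $s$ and $(n,p)$ with $n\ge|s|$, choose $(n',p')\in E$ below $(n,s*p)$. Then $(n',(p\restriction|s|)*p')$ extends $(n,p)$ and forces $s*p_\xi\in B(n',p')$.

Now let $(n,p)\in Q_\zeta$. We may assume $p\in[p_\eta]$ with $\eta>\xi$. Fix $M$ such that $p(i)=p_\xi(i)$ whenever $i\ge M$ and $p_\xi(i)\ne0$. In $W_\xi$, choose for each $r\in[p_\xi]$:

- a condition $(n_r,q_r)\in E$ with $r\in B(n_r,q_r)$;
- a number $l_r\ge\max\{n_r,M\}$ from which on $r$ agrees with $p_\xi$.

The basic open sets determined by the sequences $r\restriction l_r$ cover $[p_\xi]$. By closeness, $p\restriction l_r=r\restriction l_r$ for some $r$. From $l_r$ on, $p$ agrees with every nonzero value of $r$. Hence $p\in B(n_r,q_r)$, and $(\max\{n,n_r\},p)$ extends both $(n,p)$ and $(n_r,q_r)$. The claim is proved.

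We now prove goodness by induction on limit $\zeta$. The poset $P_\zeta^-$ is good by Lemma 5(b), applied to the chain of all earlier $P_\xi^-$ and $P_\xi$. If $\mathrm{cf}\,\zeta=\omega$, then $Q_\zeta$ has a countable dense subset, and Lemma 5(a) applies.

Suppose $\mathrm{cf}\,\zeta>\omega$. For limit $\xi\le\zeta$, let $R_\xi$ be the dense subset of $P_\xi^-*\dot Q_\xi$ consisting of the conditions
$$(a,(n,s*\dot p_\eta)),\qquad a\in P_\xi^-,\ \ n\in\omega,\ \ s\in\omega^{<\omega},\ \ \eta<\xi .$$
Identify each condition with the tuple $(a,n,s,\eta)$. Then the $R_\xi$ form a continuous increasing sequence. By the claim, these inclusions preserve incompatibility and take dense sets to predense sets, so they are complete embeddings. For $\xi<\zeta$, the poset $R_\xi$ is forcing equivalent to $P_\xi$, and hence is good. Lemma 5(b) shows that $R_\zeta$, and therefore $P_\zeta$, is good. ∎

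### 3.3. The model

Let $\mathbb A$ consist of the chains of good posets that belong to $H(\lambda)$ and have a last member, ordered by end-extension. It has size $\lambda$ and is $<\lambda$-closed by Lemma 5(b). So it preserves cofinalities, $H(\lambda)$, and goodness of posets in $H(\lambda)$.

Force with $\mathbb A$, and then with the union $\mathbb P$ of the generic chain. The poset $\mathbb P$ is good and has size $\lambda$. Cohen reals are added cofinally often along the chain, and every set of fewer than $\lambda$ reals appears at a bounded stage. So in the final model $L$ is Luzin and $\mathrm{cov}(\mathcal M)=\mathfrak c=\lambda$.

Call $\mathcal D\subseteq\omega^\omega$ *flexible* if for every $p$ with infinitely many zeros and every $H$ of size less than $\lambda$, some $q\in\mathcal D$ satisfies (4).

**Proposition 7.** *In the final model, let $\kappa<\lambda$ and let $\mathcal D_\xi$ $(\xi<\kappa)$ be flexible. There is $f$ with infinitely many zeros such that, for every $\xi$, we have $f\sqsupseteq q$ for some $q\in\mathcal D_\xi$.*

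*Proof.* We may assume that $\kappa$ is an infinite cardinal and that $\mathbb A*\dot{\mathbb P}$ forces every $\dot{\mathcal D}_\xi$ to be flexible. Work in $V$. Starting from any $A_0\in\mathbb A$, we construct strictly decreasing conditions $A_\xi$ $(\xi\le\kappa)$ whose last members $P_\xi$, together with names $\dot p_\xi$, form a tower.

Suppose $A_\xi$ and $\dot p_\xi$ are given. The model $W_\xi$ has fewer than $\lambda$ reals, and $p_\xi$ has infinitely many zeros by Lemma 6. So $A_\xi$ forces that there is a $\mathbb P$-name for a real $q\in\mathcal D_\xi$ satisfying (4) for $p_\xi$ and all functions in $W_\xi$.

By ccc, this can be taken to be a name for a member of the generic chain, and then it lies in $V$. Choose $A_{\xi+1}$ deciding such a name and long enough to include that member. Call the name $\dot p_{\xi+1}$. By absoluteness of (4), $P_{\xi+1}$ forces that $p_{\xi+1}$ is $W_\xi$-close to $p_\xi$.

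At a limit $\zeta$, take the union of the preceding chains and append $P_\zeta^-$ and $P_\zeta$. This is a condition by Lemma 6. Finally, $A_\kappa$ forces that $f=p_\kappa$ is as required. ∎

### 3.4. The additivity numbers

**Menger sets.** It suffices to show that a union of fewer than $\lambda$ Menger sets of strictly increasing functions is not dominating.

For $q$ with infinitely many zeros, let $\nu_q(n)$ be the least zero of $q$ that is at least $n$. For a Menger set $X$ of strictly increasing functions, let $\mathcal D_X$ be the set of such $q$ with $\nu_q\not\le^*x$ for all $x\in X$. Since $f\sqsupseteq q$ implies $\nu_q\le^*\nu_f$, Proposition 7 reduces the problem to showing that $\mathcal D_X$ is flexible.

Fix $p$ and $H$. Since $|H|<\mathrm{cov}(\mathcal M)$, there is a partition of $\omega$ into intervals $I_j=[i_j,i_{j+1})$, each containing a zero of $p$, such that for every $h\in H$ the set
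$$J_h=\{j: h(\sigma)\le i_{j+1}\text{ for all }\sigma\in\omega^{i_j}\text{ bounded pointwise by }p+1\}$$
is infinite.

For $x\in X$, let $\hat x(j)$ be the index of the interval containing $x(i_{j+1})$. Let $\tilde x(k)=\hat x^{\,k}(k)$, where the exponent denotes iteration. The map $x\mapsto\tilde x$ is continuous, so there is $g$ with $g\not\le^*\tilde x$ for all $x\in X$.

Again using $|H|<\mathrm{cov}(\mathcal M)$, choose $e=\{e_0<e_1<\cdots\}$ with $e_k\ge g(k)$ for all $k$ and with every $e\cap J_h$ infinite. Obtain $q$ from $p$ by changing to $1$ all zeros outside $\bigcup_{j\in e}I_j$. Then (4) holds.

If $\nu_q\le^*x$ for some $x\in X$, then $e_{k+1}\le\hat x(e_k)$ for all large $k$. As $\hat x$ is nondecreasing and $\hat x(j)>j$, this gives $g(k)\le e_k\le\tilde x(k)$ for all large $k$, a contradiction. So $q\in\mathcal D_X$.

**Rothberger sets.** Consider the game in which, in each of $\omega$ rounds, ONE plays an open cover and TWO selects a member. TWO wins if the selected sets cover the space. Pawlikowski [P] proved that ONE has no winning strategy on a Rothberger space.

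Fix open covers $\{O^n_j:j\ge1\}$, $n\in\omega$, of a union of fewer than $\lambda$ Rothberger sets. For each of these sets $X$, let $\mathcal D_X$ consist of the $q$ such that each $x\in X$ lies in $O^n_{q(n)}$ for infinitely many $n$ with $q(n)\ne0$. By Proposition 7, it again suffices to show that $\mathcal D_X$ is flexible.

Fix $p$ and $H$. With the topology of pointwise convergence, $H$ is Rothberger, and hence so is $(X\sqcup H)\times\omega$.

Define a strategy for ONE on this space that also builds a finite sequence, initially empty. In each round, extend the current sequence by copying $p$ up to, but not including, its next zero $n$. Call the result $\sigma$. ONE plays the cover by the sets
$$\bigl((O^n_j\cap X)\sqcup\{h\in H:h(\sigma^\frown j)\le l\}\bigr)\times\{i\},\qquad j\ge1,\ l>n,\ i\in\omega.$$
When TWO selects a set, fix a triple $(j,l,i)$ describing it. Append $j$ to $\sigma$, and then copy $p$ up to length $l$.

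Take a play lost by ONE, and let $q$ be the sequence it builds. Each point of $X\sqcup H$ is covered in infinitely many rounds, one for each $i$. For points of $X$ this says $q\in\mathcal D_X$. For points of $H$ it gives (4).

**The small cardinals.** The Luzin set $L=\{x_\xi:\xi<\omega_1\}$ gives $\mathfrak b=\mathrm{non}(\mathcal M)=\aleph_1$. As is well known, it also gives $\mathfrak g=\aleph_1$. Each family
$$\{a\in[\omega]^\omega:\exists\xi\ge\eta\ (a\subseteq^*x_\xi)\},\qquad \eta<\omega_1,$$
is nonmeager and closed under infinite almost subsets, hence groupwise dense. Their intersection is empty because the almost supersets of an infinite set form a meager set. This proves Theorem B. ∎

**Corollary 8.** *Neither $\mathrm{add}(\mathrm{Menger})$ nor $\mathrm{add}(\mathrm{Rothberger})$ is determined by the cardinals of Cichoń's diagram together with $\mathfrak p,\mathfrak h,\mathfrak s,\mathfrak g,\mathfrak r,\mathfrak u,\mathfrak i,\mathfrak c$.*

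*Proof.* Both our model and the model obtained by adding $\lambda$ Cohen reals have a Luzin set and satisfy $\mathrm{cov}(\mathcal M)=\mathfrak c=\lambda$. So they agree on all these cardinals.

In the Cohen model, write $\lambda$ as a strictly increasing union of $\aleph_1$ sets of coordinates. Every real lies in one of the corresponding intermediate models. The reals of each such model form a Rothberger set, since a later Cohen real makes a selection from any given sequence of covers. Thus $\omega^\omega$ is a union of $\aleph_1$ Rothberger sets, and both additivity numbers are $\aleph_1$. ∎

## 4. Proof of Theorem C

A set $r\subseteq\omega$ *splits* $a$ if $a\cap r$ and $a\setminus r$ are both infinite.

### 4.1. Open covers

**Lemma 9.** *Let $K\subseteq\mathcal P(\omega)$ be a union of fewer than $\min\{\mathfrak d,\mathfrak r\}$ compact sets. Let $O_n$ be open sets such that each point of $K$ lies in infinitely many of them. Then for some $r$, the set $K$ is contained in the $G_\delta$ set*
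$$G=\{x: r\text{ splits }\{n:x\in O_n\}\}.$$

*Proof.* For each compact piece $K_\xi$, choose an interval partition $\Pi_\xi$ such that $K_\xi\subseteq\bigcup_{n\in I}O_n$ for every $I\in\Pi_\xi$. There are fewer than $\mathfrak d$ partitions. So there is an interval partition $(I_j)$ such that every set
$$J_\xi=\{j:I_j\text{ contains an interval of }\Pi_\xi\}$$
is infinite [B2, Theorem 2.10]. There are fewer than $\mathfrak r$ sets $J_\xi$, so some $s$ splits them all. Take $r=\bigcup_{j\in s}I_j$. ∎

*Proof of Theorem C(1).* For $\mathcal A\subseteq\mathcal P(\omega)$, let $\mathcal A^\uparrow$ be its closure under almost supersets. If $\mathcal A$ is $\sigma$-compact, so is $\mathcal A^\uparrow$.

We enlarge two families $K_0,K_1$ in $\mathfrak c$ stages, starting with the cofinite sets and taking unions at limits. Both families remain closed under almost supersets, and we maintain
$$a\cap b\text{ is infinite for all }a\in K_0,\ b\in K_1. \tag{5}$$
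Each stage adds only $\sigma$-compact sets. So at every stage both families are unions of fewer than $\mathfrak c$ compact sets. We meet each of the following requirements at some stage.

*For each $a\subseteq\omega$:* if $a$ has infinite intersection with every member of $K_1$, add $\{a\}^\uparrow$ to $K_0$. Otherwise $\omega\setminus a$ already belongs to $K_1$.

*For each $i\in2$ and each sequence $(O_n)$ of open sets:* if every point of the current $K_i$ lies in infinitely many $O_n$, take $G\supseteq K_i$ from Lemma 9. Add the $\sigma$-compact set $\{\omega\setminus x:x\notin G\}^\uparrow$ to $K_{1-i}$. This preserves (5): if $a\in K_i$ and $a\setminus x$ is finite, then $x\in K_i\subseteq G$.

Let $X_0,X_1\subseteq[\omega]^\omega$ be the final families.

Every large open cover of $X_i$ has a countable large subcover [T1, Proposition 1.1]. Enumerate it injectively as $(O_n\cap X_i)$, with each $O_n$ open in $\mathcal P(\omega)$. The stage for $i$ and $(O_n)$ produced $r$ and $G$. If $x\notin G$, then $\omega\setminus x\in X_{1-i}$, so $x\notin X_i$ by (5). Thus $X_i\subseteq G$, and the indices in $r$ and in $\omega\setminus r$ give disjoint large subcovers. Hence $X_0$ and $X_1$ satisfy $\mathrm{Split}(\Lambda,\Lambda)$.

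The sets $\{a\in X_0\cup X_1:n\in a\}$, $n\in\omega$, are distinct and form a large open cover of $X_0\cup X_1$. Two disjoint large subcovers would give a set $r$ splitting every member of $X_0\cup X_1$. This is impossible, because $r\in X_0$ or $\omega\setminus r\in X_1$. ∎

### 4.2. Borel covers

By [T1, §3], a set of reals $X$ satisfies $\mathrm{Split}(\mathcal B_\Lambda,\mathcal B_\Lambda)$ if and only if for every Borel $f:X\to[\omega]^\omega$ some set splits all values of $f$.

Let $X$ have this property, let $f:X\to\mathcal P(\omega)$ be Borel, and let $R\subseteq\omega$. Then $R$ can be partitioned into two pieces so that every infinite set $f(x)\cap R$ meets both pieces infinitely. To see this, apply the characterization to $x\mapsto f(x)\cap R$, replacing finite values by $\omega$. We call this *cutting $R$ for $f$*. In particular, every infinite $R$ has an infinite subset containing no infinite value of $f$.

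*Proof of Theorem C(2).* Let $X,Y$ have the property, and let $f:X\cup Y\to[\omega]^\omega$ be Borel. Starting with $R_0=\omega$, recursively cut

- $R_n$ for $f\restriction X$ into $A_n$ and $R_n'$;
- $R'_n$ for $f\restriction Y$ into $B_n$ and $R_{n+1}$;
- $A_n$ for $f\restriction Y$ into $A_n^0$ and $A_n^1$;
- $B_n$ for $f\restriction X$ into $B_n^0$ and $B_n^1$.

Define Borel maps on $X$ and $Y$, respectively, by
$$\varphi(x)=\{n:f(x)\cap A_n^1\text{ is infinite}\},\qquad \psi(y)=\{n:f(y)\cap B_n^1\text{ is infinite}\}.$$
Let $\varphi'(x)$ be whichever of $\varphi(x)$ and its complement omits $0$, and define $\psi'$ likewise.

Choose an infinite subset of $\omega\setminus\{0\}$ containing no infinite value of $\varphi'$. Inside it, choose an infinite $t$ containing no infinite value of $\psi'$. Then neither $t$ nor $\omega\setminus t$ is a value of $\varphi$ or $\psi$. Identifying $t$ with its characteristic function, put
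$$r=\bigcup_n\bigl(A_n^{t(n)}\cup B_n^{t(n)}\bigr).$$

Suppose $x\in X$ and $r$ does not split $f(x)$. Then each $f(x)\cap B_n$ is finite, since otherwise $f(x)$ would meet both $B_n^0$ and $B_n^1$ infinitely. By induction, $f(x)$ meets every $R_n$, and therefore every $A_n$, infinitely. If $f(x)\subseteq^*r$, it follows that $\varphi(x)=t$. If $f(x)\cap r$ is finite, it follows that $\varphi(x)=\omega\setminus t$. Both are impossible.

Similarly, suppose $y\in Y$ and $r$ does not split $f(y)$. Then $f(y)$ meets every $A_n$ finitely, and hence every $B_n$ infinitely. This gives $\psi(y)\in\{t,\omega\setminus t\}$, which is again impossible.

So $r$ splits every value of $f$. ∎
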